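# Which belief martingales come from experiments? Rigidity beyond two hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Engelund showed that every regular martingale diffusion on $[0,1]$ is the posterior of a binary experiment observed in additive Brownian noise. They left open the case of several hypotheses. We give a necessary and sufficient local criterion for any number of hypotheses, allowing signals of any finite dimension and path-dependent likelihood ratios. We list all realizable diffusions for three hypotheses, and for any number of hypotheses when the signal lives on all of Euclidean space. With three or more outcomes, neither the Wright–Fisher diffusion nor the martingale of the "most exciting game" is realizable. The main step is a geometric rigidity theorem: a surface that is the base of a Riemannian submersion from an open subset of any Euclidean space is locally flat or a quotient of $\mathbb R^3$ by a screw motion. In contrast, approximate realization is always possible.

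## 1. Introduction

### 1.1 The problem

All coefficients and maps are smooth. Identify the open simplex of probability vectors $(p_0,\dots,p_n)$ with $\mathbb R^n$ through the log-odds $z_i=\log(p_i/p_0)$.

A *belief diffusion* $\Pi$ is a time-homogeneous martingale diffusion in the simplex with nondegenerate covariance, run until it reaches the boundary (possibly forever). Its law is determined by its starting point $z_0$ and the instantaneous covariance $A(z)$ of its log-odds. The function $A$ can be any positive definite matrix function on $\mathbb R^n$. It defines a Riemannian metric $g=A^{-1}$.

An *experiment* consists of a connected open set $J\subset\mathbb R^m$, a hidden state $\theta\in\{0,\dots,n\}$ with prior log-odds $z_0$, and an observed signal
$$dX_t=\mu_\theta(X_t)\,dt+dW_t,\qquad X_0=x_0\in J.$$
Here $W$ is a Brownian motion independent of $\theta$, and $X$ runs until its exit or explosion time $\zeta$. The additive noise gives the problem its content: with arbitrary state-dependent noise one could observe $\Pi$ itself.

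Let $P_t$ be the posterior given the signal up to time $t$, and let $Z_t$ be its log-odds. The experiment *realizes* $\Pi$ if $(P_t)_{t<\zeta}$ has the law of $\Pi$. It *locally realizes* $\Pi$ if $Z$ leaves some ball centred at $z_0$ before $\zeta$, and the laws agree up to that exit.

Which belief diffusions are realizable, and by which experiments?

### 1.2 Previous results

For $n=m=1$, Campbell and Engelund [CE] realized every belief diffusion, requiring only $C^1$ volatility. They also classified the realizing experiments, assuming that $P_t$ is a function of $(t,X_t)$. They note that several hypotheses appear to need different geometric tools. Their construction uses the Lamperti transform, which in higher dimensions exists only under integrability conditions [AS]. The classical multi-hypothesis model with constant drifts (see [EW]) realizes exactly the constant matrices $A$.

A map $G$ from an open subset of $\mathbb R^m$ to $(B,g)$ is a *Riemannian submersion* if $DG\,DG^\top=g^{-1}\circ G$. The link between such maps and projections of diffusions is standard [ELL]. Two classifications are known.

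- Gromoll and Grove [GG] treated one-dimensional fibres.
- Gromoll and Walschap [GW], in a proof completed by Sperança and Weil [SW], treated submersions defined on all of $\mathbb R^m$.

Neither covers arbitrary open sets with fibres of arbitrary dimension. That case is needed here, since already in [CE] the signal often lives on a proper subinterval.

### 1.3 Results

Call $(B,g)$ an *$m$-quotient at $b$* if some open subset of $\mathbb R^m$ admits a Riemannian submersion onto a neighbourhood of $b$. Put
$$V=\{v\in\mathbb R^n:\partial_vA\equiv0\},\qquad q:\mathbb R^n\to\mathbb R^n/V\cong\mathbb R^r,\qquad \bar A(qz)=qA(z)q^\top .$$
The *reduced metric* is $\bar g=\bar A^{-1}$. In statements about local realization, $V$ denotes the space of $v$ with $\partial_vA=0$ near $z_0$.

**Theorem A (any number of hypotheses).**

1. $\Pi$ is locally realizable if and only if $\bar g$ is an $m$-quotient at $qz_0$ for some $m$.
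2. $\Pi$ is realizable with $J=\mathbb R^m$ for some $m$ if and only if $(\mathbb R^n/V,\bar g)$ is isometric to $\mathbb R^r$ with inverse metric
$$I+\sum_{j=1}^k(\Omega_jw)(\Omega_jw)^\top,\qquad w\in\mathbb R^r,$$
for some commuting skew-symmetric matrices $\Omega_1,\dots,\Omega_k$.

Proposition 1 below also characterizes all realizing experiments, without assuming that $P_t$ is a function of $(t,X_t)$.

For $c\ge0$, let $M_c$ be the plane with the metric given in polar coordinates by
$$dy^2+\frac{y^2}{1+c^2y^2}\,d\vartheta^2 .$$
It is the base of the Riemannian submersion $\mathbb C\times\mathbb R\to\mathbb C$, $(x,h)\mapsto e^{-ich}x$. The surface $M_0$ is flat.

**Theorem B (three hypotheses).** Let $n=2$. Then $\Pi$ is realizable, on some domain in some dimension, if and only if one of the following holds:

- $A$ is constant along some fixed direction in log-odds space;
- $g$ is everywhere locally isometric to $M_c$, for a single $c\ge0$.

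Dimension five always suffices. More generally, for any $n$, $\Pi$ is realizable if $r\le1$. If $r=2$, it is realizable exactly when $\bar g$ is everywhere locally isometric to some $M_c$.

For example, $A(z)=I+z^\perp(z^\perp)^\top$, where $z^\perp=(-z_2,z_1)$, is realized on $\mathbb R^3$ although it has no Lamperti transform. Theorem B rests on the following result.

**Theorem C (rigidity).** If a surface is an $m$-quotient at $b$ for some finite $m$, then a neighbourhood of $b$ is isometric to an open subset of some $M_c$.

Quotients of Hilbert space behave differently: they include the round sphere (see [LPZ]).

**Theorem D.** For every $n\ge2$ and every prior, neither the Wright–Fisher diffusion nor the time-homogeneous Aldous martingale of [BWZ] is locally realizable.

For $n=1$ both are realizable, and they are among the main examples of [CE].

**Theorem E (flexibility).** For every belief diffusion and every $\varepsilon\in(0,1)$, there is an experiment on a domain in $\mathbb R^{n+1}$ whose posterior is a function of $X_t$ and satisfies
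$$(1-\varepsilon)A(Z_t)\le \frac{d\langle Z\rangle_t}{dt}\le(1+\varepsilon)A(Z_t),\qquad t<\zeta .$$
The process $Z$ leaves every ball centred at $z_0$ before $\zeta$. Up to any such exit, the posterior converges in law to $\Pi$ as $\varepsilon\to0$.

For $r\ge3$ and general $J$ we obtain the criterion A(1) and a finite-parameter normal form (Lemma 4), but no list. A list would have to include the principal orbit spaces of all orthogonal representations of compact groups.

## 2. Experiments and submersions

Let $\delta$ be the $n\times m$ matrix with rows $\delta_i=\mu_i-\mu_0$. We also view it as an $\mathbb R^n$-valued one-form. Put
$$\beta_i=\tfrac12\left(\operatorname{div}\delta_i+2\mu_0\cdot\delta_i+|\delta_i|^2\right).$$
Girsanov's theorem and Bayes' formula, localized to compact subsets of $J$, give the Stratonovich equation
$$dZ=\delta(X)\circ dX-\beta(X)\,dt,\qquad t<\zeta. \tag{1}$$
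The posterior is a martingale, and the martingale problem for $\Pi$ is well posed on compact sets. So the experiment realizes $\Pi$ exactly when, almost surely:

- **(R1)** $\delta\delta^\top(X_t)=A(Z_t)$ for all $t<\zeta$;
- **(R2)** $Z$ leaves every compact set before $\zeta$.

Let $\Lambda=\{v:A(\cdot+v)=A\}$. This is a closed subgroup with identity component $V$. Hence $\mathbb R^n/V$ covers $\mathbb R^n/\Lambda$, and $A$ and $\bar g$ descend to $\mathbb R^n/\Lambda$.

**Proposition 1.** An experiment satisfying (R2) realizes $\Pi$ if and only if there is a map $G:J\to\mathbb R^n/\Lambda$ with $G(x_0)=[z_0]$ and
$$DG=q\delta,\qquad q\beta=0,\qquad \delta\delta^\top=A\circ G. \tag{2}$$
In that case $[Z_t]=G(X_t)$, and $G$ is a Riemannian submersion onto a connected dense open subset of $(\mathbb R^n/\Lambda,\bar g)$.

*Proof.* If (2) holds, then (1) gives $[Z_t]=G(X_t)$, and (R1) follows.

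Conversely, suppose the experiment realizes $\Pi$. For a piecewise smooth path $\gamma:[0,T]\to J$ starting at $x_0$, put
$$h(\gamma)=\int_\gamma\delta-\int_0^T\beta(\gamma(t))\,dt .$$
Apply the support theorem [SV] to $(X,Z)$ under each hypothesis, after cutting off the coefficients outside compact subsets of $J$. By (R1) and continuity,
$$\delta\delta^\top(\gamma(T))=A(z_0+h(\gamma)). \tag{3}$$
The same theorem shows that $Z$ stays in the closure of the set $\mathcal O$ of all points $z_0+h(\gamma)$. Since $\Pi$ visits every open set with positive probability, $\mathcal O$ is dense.

Let $\gamma_0$ be a loop at $x_0$. Prefixing it to $\gamma$ in (3) gives $A(z+h(\gamma_0))=A(z)$ on $\mathcal O$, hence everywhere. So $h(\gamma_0)\in\Lambda$. Running the loop faster and faster gives $\int_{\gamma_0}\delta\in\Lambda$. Therefore
$$G(x)=\Big[z_0+\int_{x_0}^x\delta\Big]$$
is well defined, with $DG=q\delta$. Speeding up $\gamma$ in (3) gives $\delta\delta^\top=A\circ G$.

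Now go quickly to $x$, wait for a time $s$, and quickly retrace the path. In the limit this gives $-s\beta(x)\in\Lambda$ for all $s\ge0$. Hence $\beta(x)\in V$, which proves (2).

Finally, $DG\,DG^\top=\bar A\circ G$ by (2), and the image of $G$ is dense because $[Z_t]=G(X_t)$. ∎

For $n=m=1$, this says that either $\delta$ is constant or $\delta'+2\mu_0\delta+\delta^2=0$. This is the dichotomy of [CE] without their current-state assumption.

To construct experiments we use the drift along the fibres to keep the signal inside its domain.

**Lemma 2.** Let $q:\mathbb R^n\to\mathbb R^r$ be a linear surjection, and let $B\ni qz_0$ be an open ball or all of $\mathbb R^r$. Let $U\subset\mathbb R^m$ be open, and let $G:U\to B$ be a submersion with a section $s$. Suppose $\delta:U\to\mathbb R^{n\times m}$ satisfies $q\delta=DG$.

Then there is an experiment on some $J\subset U$, with drift differences $\delta$, such that $qZ_t=G(X_t)$. On $\{\zeta<\infty\}$, the process $G(X)$ leaves every compact subset of $B$ before $\zeta$. If $G$ is the first component of a diffeomorphism $U\to B\times\mathbb R^{m-r}$, one can take $J=U$.

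*Proof.* Since $B$ is contractible, $\ker DG$ has an orthonormal frame $v_j$ along $s$. The functions $G$ and $\langle x-s(Gx),v_j(Gx)\rangle$ are coordinates near $s(B)$. Shrinking and rescaling the fibres gives a neighbourhood $J$ of $s(B)$ and a diffeomorphism $(G,H):J\to B\times\mathbb R^{m-r}$. Take $x_0=s(qz_0)$.

Put $\kappa=1+|DH|^2+\sum_i|DH\,\delta_i|^2$, with the Hilbert–Schmidt norm. Define $\mu_0$ by the linear equations
$$q\beta=0,\qquad DH\,\mu_0+\tfrac12\Delta H=-\kappa H .$$
Their coefficient matrix is $D(G,H)$, which is invertible. Set $\mu_i=\mu_0+\delta_i$ and $\delta_0=0$. By (1), $qZ=G(X)$.

Under hypothesis $i$, the generator applied to $|H|^2$ equals
$$-2\kappa|H|^2+2H\cdot DH\,\delta_i+|DH|^2 .$$
This is nonpositive where $|H|\ge1$. It is therefore bounded above on $G^{-1}(\mathcal K)$ for each compact $\mathcal K\subset B$. By Dynkin's formula, $H(X)$ cannot explode while $G(X)$ stays in $\mathcal K$. ∎

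**Corollary 3.** Suppose an open set $U\subset\mathbb R^m$ admits a Riemannian submersion $G$ onto $(\mathbb R^n/V,\bar g)$ with a section. Then $\Pi$ is realizable in dimension $m+\dim V$. If instead the base is a small ball around $qz_0$, then $\Pi$ is locally realizable.

*Proof.* The matrix $R=A-Aq^\top\bar A^{-1}qA$ is positive semidefinite with constant range $V$. So $R^{1/2}$ is smooth. On $U\times V$ put
$$\delta=\big(Aq^\top\bar A^{-1}DG,\ \ R^{1/2}|_V\big),$$
with $A$, $\bar A$ and $R$ evaluated at $G$. Then $q\delta=(DG,0)$ and $\delta\delta^\top=A\circ G$.

Lemma 2 gives (R1), and it gives (R2) on $\{\zeta<\infty\}$. On $\{\zeta=\infty\}$, staying in a compact set would give the bounded martingale $P$ infinite quadratic variation. So (R2) holds there too. In the local case, apply the same argument up to the exit from a small ball. ∎

**Proof of Theorem A(1).** Submersions have local sections, so sufficiency follows from Corollary 3.

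For necessity, note that (3) holds for paths of small length and duration. Put $\ell(x)=z_0+\int_{[x_0,x]}\delta$. Speeding up paths gives
$$\delta\delta^\top(x)=A(\ell(x))=A\Big(\ell(x)+\int_{\gamma_0}\delta\Big)$$
for all $x$ near $x_0$ and all short loops $\gamma_0$. The derivative $D\ell(x_0)=\delta(x_0)$ is onto. Hence $A(z+\int_{\gamma_0}\delta)=A(z)$ on a fixed neighbourhood of $z_0$.

Let $\gamma_0$ go to a nearby point $x_1$, run around a coordinate square of side $\epsilon$, and retrace its way back. Then
$$\int_{\gamma_0}\delta=\epsilon^2\,d\delta_{x_1}(e_i,e_j)+O(\epsilon^3).$$
Letting $\epsilon\to0$ shows that $d\delta$ takes values in $V$ near $x_0$. So $q\delta$ is closed, and $G=q\ell$ satisfies $DG=q\delta$. Thus $DG\,DG^\top=\bar A\circ G$. ∎

The necessity proof uses only paths whose duration tends to zero. For smooth time-dependent drifts it applies to $\delta(0,\cdot)$. So time-dependent drifts do not enlarge the locally realizable class, and Theorem D holds for them too.

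**Proof of Theorem A(2).** Suppose $J=\mathbb R^m$. The map of Proposition 1 lifts to a Riemannian submersion $\mathbb R^m\to\mathbb R^n/V$. Since $\mathbb R^m$ is complete, it is a surjective fibre bundle [H]. Its fibres are connected because the base is simply connected.

The theorem of [GW, SW] states that, up to congruence, the fibres of any Riemannian submersion of Euclidean space with connected fibres are the orbits of an action
$$v\cdot(h,x)=(h+v,\phi(v)x)$$
on $\mathbb R^k\times\mathbb R^r$, where $\phi:\mathbb R^k\to SO(r)$ is a homomorphism. Write $\phi(v)=\exp\sum_j v_j\Omega_j$. The quotient map $G(h,x)=\phi(-h)x$ satisfies
$$DG\,DG^\top=I+\sum_j(\Omega_jG)(\Omega_jG)^\top .$$
This proves necessity.

Conversely, $(G,h)$ is a global diffeomorphism. So Corollary 3 and the last assertion of Lemma 2 give an experiment on a whole Euclidean space. ∎

## 3. Euclidean quotients are rational

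That Jacobi fields along horizontal lines force algebraic behaviour is an idea used in [GW]. We need the following explicit form of it, together with an extension property.

**Lemma 4.** Let $(B,g)$ have dimension $r$ and be an $m$-quotient at $b$. Put $d=m-r$. There are linear maps $\xi\mapsto S_\xi$ from $\mathbb R^r$ to symmetric $d\times d$ matrices, and $v\mapsto\Omega_v$ from $\mathbb R^d$ to $\mathfrak{so}(r)$, such that in normal coordinates at $b$
$$g^{-1}(\xi)=I+\Gamma_\xi(I-S_\xi)^{-2}\Gamma_\xi^\top,\qquad \Gamma_\xi v:=\Omega_v\xi. \tag{4}$$
The same formula defines a metric on
$$\widehat B_b=\{\xi\in\mathbb R^r:\det(I-S_\xi)\ne0\},$$
and this metric is an $m$-quotient at every point.

*Proof.* Let $G$ be the submersion and $F$ a small piece of $G^{-1}(b)$. Identify $T_bB$ isometrically with $\mathbb R^r$. For $y\in F$, let $\iota_y:\mathbb R^r\to(T_yF)^\perp$ be the horizontal lift, which is an isometry. Define
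$$E:F\times\mathbb R^r\to\mathbb R^m,\qquad E(y,\xi)=y+\iota_y\xi .$$
Horizontal lifts of geodesics are geodesics [O]. Hence $G(E(y,\xi))=\exp_b\xi$ for small $\xi$.

Let $S_\xi$ be the shape operator of $F$ at $y$ in the direction $\iota_y\xi$. Let $\Omega_v=\iota_y^\top\partial_v\iota_y$, which is skew-symmetric. Then
$$DE(v,\eta)=(I-S_\xi)v+\iota_y(\eta+\Gamma_\xi v).$$
So $E$ is a local diffeomorphism wherever $I-S_\xi$ is invertible. There, $\widehat G=\mathrm{pr}_2\circ E^{-1}$ has derivative
$$v'+\iota_y\eta'\longmapsto \eta'-\Gamma_\xi(I-S_\xi)^{-1}v' .$$
Thus $D\widehat G\,D\widehat G^\top$ is the right side of (4), computed at $y$.

For small $\xi$ we have $\widehat G=\exp_b^{-1}\circ G$. This proves (4) and shows that its right side is independent of $y$ for small $\xi$. Being rational in $\xi$, it is independent of $y$ for all $\xi$. Hence every local branch of $\widehat G$ is a Riemannian submersion to the metric (4). ∎

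In particular, $g$ is analytic. Any fixed polynomial curvature invariant is rational in normal coordinates, with degree bounded in terms of $m$. Since geodesics through $b$ are lines in these coordinates, we obtain:

**(★)** Along every geodesic $\gamma$ of an $m$-quotient, each such invariant, and also $\operatorname{Ric}(\dot\gamma,\dot\gamma)$, is a rational function of time of bounded degree.

By O'Neill's formula [O], $m$-quotients also have nonnegative sectional curvature.

## 4. Proof of Theorem C

If the surface has a local rotational symmetry, (★) forces it to be $M_c$. If it has none, (★) makes all its geodesics algebraic. We then use the extension property in Lemma 4 to produce a limit surface with transcendental geodesics, which is a contradiction.

### 4.1 Preliminaries

For $r=2$ we have $\Omega_v\xi=\langle a,v\rangle\xi^\perp$ for some $a\in\mathbb R^d$. So (4) reads
$$g^{-1}=I+Q(\xi)\,\xi^\perp(\xi^\perp)^\top,\qquad Q(\xi)=|(I-S_\xi)^{-1}a|^2. \tag{5}$$
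In this section $(t,\theta)$ are polar coordinates for $\xi$. Then $g=dt^2+f^2d\theta^2$, where
$$f^{-2}=\frac1{t^2}+\sum_k\frac{w_k(\theta)}{(1-t\lambda_k(\theta))^2}. \tag{6}$$
Here the $\lambda_k$ are the distinct eigenvalues of $S_{(\cos\theta,\sin\theta)}$ in increasing order. The weight $w_k$ is the squared length of the component of $a$ in the $k$th eigenspace.

Let $K$ be the Gauss curvature. Expanding the Jacobi equation $f_{tt}=-Kf$ at $t=0$ gives
$$\sum w_k=\frac K3,\qquad \sum w_k\lambda_k=\frac{K'}{12},\qquad \sum w_k\lambda_k^2=\frac{K''}{60}+\frac{K^2}{45}, \tag{7}$$
where the primes denote derivatives at $b$ along the geodesic with direction $\theta$.

On $M_c$ with $c>0$, direct computation gives
$$K=\frac{3c^2}{(1+c^2y^2)^2},\qquad |\nabla K|\le2cK,\qquad 3c^2=K\Big(1+\frac{3|\nabla K|^2}{16K^3}\Big)^2. \tag{8}$$

**Lemma 5.** If a connected surface is locally isometric to a fixed $M_c$ on a dense open set, then it is so everywhere.

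*Proof.* The case $c=0$ is clear. For $c>0$, the inequality in (8) holds everywhere by continuity, so $K>0$ everywhere by Gronwall's lemma. Define $\psi$ by $1+2c^2\psi=(3c^2/K)^{1/2}$. On $M_c$ we have $\psi=y^2/2$ and
$$|\nabla\psi|^2=2\psi,\qquad \operatorname{Hess}\psi=\frac{g+c^2\,d\psi^2}{1+2c^2\psi}.$$
By continuity these identities hold on the whole surface.

Given a point, choose a point of $M_c$ with the same value of $\psi$, and an isometry of tangent planes matching $\nabla\psi$. Along corresponding unit-speed geodesics, $\psi$ solves $\ddot\psi=(1+c^2\dot\psi^2)/(1+2c^2\psi)$ with the same initial data. So the curvatures agree. By the Jacobi equation, the metrics agree in polar coordinates. ∎

Call a function $h$ on an interval *$N$-algebraic* if $R(t,h(t))\equiv0$ for a nonzero polynomial $R$ of degree at most $N$. For fixed $N$, this property passes to pointwise limits: normalize the polynomials and take a convergent subsequence.

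**Lemma 6.** Let $\Psi$ and $R\not\equiv0$ be real rational functions. Let $\mathcal I$ be a closed arc of $\mathbb R\cup\{\infty\}$. Suppose that:

- $\Psi$ has simple zeros at the endpoints of $\mathcal I$, and $0<\Psi<\infty$ between them;
- $R\ge0$ on $\mathcal I$, and the differential $R(u)\,du$ has no pole on $\mathcal I$.

Then no local primitive of $R\,du/\sqrt\Psi$ is algebraic.

*Proof.* The Riemann surface of $\sqrt\Psi$ is connected, since $\Psi$ has a simple zero. The cycle that runs along $\mathcal I$ on one sheet and returns on the other has period $2\int_{\mathcal I}R\,du/\sqrt\Psi\ne0$. So every local primitive has infinitely many analytic continuations. ∎

Now let the surface be an $m$-quotient at $b$. If $K$ is constant near $b$, then $K=0$, because $f^{-2}$ is rational. So assume $K$ is nonconstant. By analyticity, $dK\ne0$ on a dense subset of a small normal ball around $b$. There are two cases.

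### 4.2 Dependent curvature invariants

Suppose $dK\wedge d|\nabla K|^2$ and $dK\wedge d\Delta K$ both vanish identically. Near a point with $dK\ne0$, both $|\nabla K|^2$ and $\Delta K$ are functions of $K$. Then $y=\int dK/|\nabla K|$ has unit gradient, and $\Delta y$ is a function of $y$. Write $g=dy^2+\varphi^2d\vartheta^2$. Since $\Delta y=\varphi_y/\varphi$, we may reparametrize $\vartheta$ so that $\varphi=\varphi(y)$.

Fix a meridian, with origin at $y=0$. Both $\varphi$ and the function $f$ of (6), based at this origin, solve the Jacobi equation along it. A primitive of $\varphi^{-2}$ or of $f^{-2}$ is an increasing ratio of two independent solutions. So the two primitives differ by a real Möbius map of positive determinant.

The primitive $-1/t+\sum_k w_kt/(1-t\lambda_k)$ of $f^{-2}$ is a real rational function that preserves the upper half-plane. Hence so is the primitive of $\varphi^{-2}$. Such a function has a nonnegative linear part and only simple real poles with negative residues. Therefore
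$$\Phi(y):=\varphi^{-2}=\alpha_0+\sum_{k=1}^j\frac{\alpha_k}{(y-y_k)^2},\qquad \alpha_0\ge0,\quad \alpha_1,\dots,\alpha_j>0,$$
with distinct real $y_k$. In particular, $K$ is a nonconstant rational function of $y$.

A unit-speed geodesic with small Clairaut constant $L\ne0$ satisfies $\dot y^2=1-L^2\Phi(y)$. By (★), $K(y(t))$ is rational, so $y(t)$ is algebraic. Its inverse $\int dy/\sqrt{1-L^2\Phi}$ is then algebraic too.

Suppose $j\ge2$. Between two consecutive poles, $\Phi$ is strictly convex and tends to infinity at both ends. For small $L$, Lemma 6 applies with $\Psi=1-L^2\Phi$ and $R=1$, a contradiction. So $j\le1$.

The metric is not flat, so $j=1$ and $\alpha_0>0$. After an affine change of $y$ and a rescaling of $\vartheta$, we get $\varphi^{-2}=y^{-2}+c^2$. This is $M_c$.

The last expression in (8) is rational in normal coordinates at $b$ and constant on an open set. So the same $c$ occurs at all points with $dK\ne0$. Lemma 5 finishes this case.

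### 4.3 Independent curvature invariants

Suppose instead that one of the maps $\mathcal J=(K,|\nabla K|^2)$ and $\mathcal J=(K,\Delta K)$ has a Jacobian that is not identically zero. We derive a contradiction.

By rationality, the Jacobian is nonzero on a dense set. This property, and that of being an $m$-quotient, are preserved by rescaling and by passing to the extension $\widehat B_{b'}$ at any point $b'$.

**Step 1: geodesics are algebraic.** There is $N=N(m)$ such that, in each of these extensions, every affine function of $\xi$ is $N$-algebraic along every geodesic.

Indeed, by (★) we have $\mathcal J(\gamma(t))=\rho(t)$, where $\mathcal J$ and $\rho$ are rational of bounded degree. Clearing denominators gives two polynomial equations of bounded degree in $(t,\xi_1,\xi_2)$. Suppose $\gamma$ starts where the Jacobian and the denominators are nonzero. Then its graph lies on a one-dimensional component of the solution set. Bézout's inequality bounds the degree of that component, and hence of its plane projections. All other geodesics are locally limits of these.

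**Step 2: points where the curvature is small but varies quickly.** We first show that $b$ can be moved so that the rational function (6) tends to zero as $t\to\infty$, for almost every $\theta$.

Let $\mathcal N$ be the set of unit tangent vectors near $b$ for which this limit is nonzero. It is measurable, because $S$ and $a$ can be chosen to depend smoothly on the base point.

Let $f_0$ and $f_1$ be the normalized Jacobi fields vanishing at two distinct points of a short geodesic. Then $(f_1/f_0)'$ is a nonzero multiple of $f_0^{-2}$. If $f_0^{-2}$ has a nonzero limit, the rational function $f_1/f_0$ grows linearly, and so $f_1^{-2}\to0$. Thus a short orbit of the geodesic flow meets $\mathcal N$ at most once. By Fubini's theorem $\mathcal N$ is null, and almost every base point has the required property.

Fix such a point $b$. By (6), $t^2/f^2$ has a finite positive limit for almost every $\theta$. It is a rational function of $s=1/t$ whose coefficients are trigonometric polynomials. Hence, for generic $\theta_0$,
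$$f=t\,F(1/t,\theta),$$
with $F$ analytic and positive near $(0,\theta_0)$. The curvature $K=-t^{-4}F_{ss}/F$ is nonnegative and not identically zero. After perturbing $\theta_0$ we get
$$K=t^{-\nu}k(1/t,\theta),\qquad \nu\ge4,\quad k\text{ analytic},\quad k(0,\theta_0)>0 .$$

For large $T$, the point $b_T=(T,\theta_0)$ lies in $\widehat B_b$. Divide lengths by $T$. In the coordinates $(t/T,\theta)$, the metric near $b_T$ converges smoothly to a flat cone metric. The function $K/K(b_T)$ converges smoothly to $(t/T)^{-\nu}k(0,\theta)/k(0,\theta_0)$. So at $b_T$, in the rescaled metric,
$$0<K\to0,\qquad |\nabla K|\ge3K,\qquad |\nabla^2K|=O(K). \tag{9}$$

**Step 3: a limit near a conjugate point.** Now take the normal form (5)–(6) of the rescaled metric at $b_T$. Put $\epsilon=|a|$ and $\bar w_k=w_k/\epsilon^2$. By (7) and (9), $\epsilon\to0$, and on some interval $\Theta_T$ of length one,
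$$\sum\bar w_k=1,\qquad \sum\bar w_k\lambda_k\ge\tfrac12,\qquad \sum\bar w_k\lambda_k^2=O(1).$$
For each $\theta\in\Theta_T$, some index $k$ therefore has $\bar w_k\lambda_k\ge1/(2d)$. For this index, both $\lambda_k$ and $\bar w_k$ lie between positive constants independent of $T$.

The eigenvalues, the weights and their $\theta$-derivatives are semialgebraic functions of $(S,a,\cos\theta,\sin\theta)$. We use the monotonicity theorem, uniformly in parameters [vdD, Ch. 3]. It splits $\Theta_T$ into a number of intervals bounded in terms of $d$, on each of which:

- the number of distinct eigenvalues is constant;
- a single index $k$ works;
- all the functions $\lambda_l$, $\partial_\theta\lambda_l$, $\bar w_l$ and $\lambda_l-\lambda_k$ are smooth and monotone.

Take the longest interval. On its middle third $\partial_\theta\lambda_k$ is uniformly bounded, because $\lambda_k$ is bounded and either convex or concave. So the functions
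$$\partial_\theta\lambda_k,\qquad \bar w_l,\qquad \arctan\frac{\lambda_l-\lambda_k}{\epsilon}$$
have uniformly bounded total variation there. By pigeonhole, all of them oscillate by $O(\sqrt\epsilon)$ on some subinterval of length $\sqrt\epsilon$.

Rotate so that this subinterval is centred at $\theta=0$. Rescale lengths by a bounded factor so that $\lambda_k(0)=1$. Along a sequence $T\to\infty$ we then have, uniformly on the subinterval,
$$\partial_\theta\lambda_k\to\sigma\in\mathbb R,\qquad \bar w_l\to\alpha_l,\qquad \frac{\lambda_l-\lambda_k}{\epsilon}\to y_l\in[-\infty,\infty].$$
Here $y_k=0$ and $\alpha_k>0$.

Introduce affine coordinates by $\xi=(1+\epsilon x_1,\epsilon x_2)$, and put $u=x_1+\sigma x_2$. For bounded $x$ we have $t=1+\epsilon x_1+O(\epsilon^2)$ and $\theta=\epsilon x_2+O(\epsilon^2)$. Hence
$$\frac{1-t\lambda_l(\theta)}{\epsilon}\longrightarrow-(u+y_l).$$
Divide lengths by $\epsilon$. By (5), the inverse metrics in the coordinates $x$ converge to
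$$\begin{pmatrix}1&0\\0&\Phi(u)\end{pmatrix},\qquad \Phi(u)=1+\sum_{y_l\text{ finite}}\frac{\alpha_l}{(u+y_l)^2}, \tag{10}$$
locally uniformly off the lines $u=-y_l$. The function $\Phi$ has at least one pole.

The entries of these inverse metrics are rational of bounded degree. Normalize their denominators and pass to a subsequence, so that numerators and denominators converge. The convergence is then smooth on a disc avoiding the lines and the zeros of the limiting denominators. So geodesics converge on that disc. By Step 1, $x_1$ and $x_2$ are algebraic functions of time along every geodesic of (10) in the disc.

**Step 4: the geodesics of (10) are not all algebraic.** In terms of momenta, a unit-speed geodesic satisfies
$$\dot x_1=p_1,\qquad \dot x_2=\Phi p_2,\qquad p_1^2+\Phi p_2^2=1 .$$
The quantity $L=p_2-\sigma p_1$ is conserved. Eliminating the momenta gives
$$\dot u^2=1-(L^2-\sigma^2)\Phi(u),\qquad \dot x_2=\chi(u)(L+\sigma\dot u),\qquad \chi=\frac{\Phi}{1+\sigma^2\Phi}.$$
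Choose $L$ so that $\eta=L^2-\sigma^2$ is small and positive. From one point of the disc, take the two geodesics with constants $L$ and $-L$ and with $\dot u>0$. They have the same function $u(t)$, and their $x_2$-coordinates differ by $2L\int\chi(u)\,dt$.

So $u(t)$ and $\int(\chi(u)-\chi(\infty))\,dt$ are both algebraic in $t$. It follows that
$$\int\frac{R(u)\,du}{\sqrt{1-\eta\Phi(u)}},\qquad R=\chi-\chi(\infty)=\frac{\Phi-1}{(1+\sigma^2)(1+\sigma^2\Phi)},$$
is algebraic in $u$.

But $R>0$ and $R=O(u^{-2})$ at infinity. Moreover, $\Phi$ has nonzero derivative beyond its extreme poles. So Lemma 6 applies to the arc through $\infty$ on which $\eta\Phi\le1$. This contradiction proves Theorem C. ∎

## 5. Proof of Theorem B

If $r\le1$, the reduced space is isometric to a point or an interval. Corollary 3 then realizes $\Pi$ in dimension $n$.

Let $r=2$, and suppose $\Pi$ is realizable. By Proposition 1 and Theorem C, a connected dense open subset of $\mathbb R^n/\Lambda$ is locally isometric to surfaces $M_c$. By (8), $c$ is locally constant, hence constant. Lemma 5 extends the conclusion to all of $\mathbb R^n/\Lambda$, and so to its cover $\mathbb R^n/V$.

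Conversely, suppose $B=(\mathbb R^2,\bar g)$ is locally isometric to $M_c$. Every isometry between connected open subsets of $M_c$ extends uniquely to a global isometry. This is standard for $c=0$. For $c>0$, such an isometry preserves $y$ by (8), so it is a rotation or a reflection.

Since $B$ is simply connected, there is therefore a developing map $\mathcal D:B\to M_c=\mathbb C$, which is a local isometry. It need not be injective, so we add two coordinates. Define
$$\Xi:B\times\mathbb R\times\mathbb R^2\to\mathbb R^5,\qquad \Xi(b,h,e)=\big(e^{ich}\mathcal D(b),\,h,\,e\big).$$
This local diffeomorphism restricts to a proper embedding of $\{(b,0,b):b\in B\}$. Hence it is injective on a neighbourhood of that set. On the image of this neighbourhood, $\mathrm{pr}_B\circ\Xi^{-1}$ is a Riemannian submersion onto $B$, with section $b\mapsto\Xi(b,0,b)$. Corollary 3 realizes $\Pi$ in dimension $5+\dim V$. ∎

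## 6. Proof of Theorem D

Use the coordinates $x_i=p_i$ for $1\le i\le n$. The Wright–Fisher diffusion has covariance $\operatorname{diag}(x)-xx^\top$. The time-homogeneous Aldous martingale has covariance $2(D^2u)^{-1}$. Here $u$ is the unique smooth convex solution [BWZ] of
$$u=\log\det(\tfrac12D^2u)\ \text{ in the simplex},\qquad u\to\infty\ \text{ at its boundary}. \tag{11}$$
By elliptic regularity, $u$ is analytic.

In both cases $A$ is analytic, so the local and global definitions of $V$ agree. Both metrics are invariant under permutations of the hypotheses, which act linearly and irreducibly on log-odds space. So $V=0$ or $V=\mathbb R^n$, and in the latter case $g$ is flat. In either case, Theorem A(1) shows that local realizability would make $g$ an $m$-quotient on some open set $U$. We rule this out.

**Wright–Fisher.** The metric is $\sum_{i=0}^n dp_i^2/p_i$, which is that of a sphere of radius two. In normal coordinates, its inverse has the tangential eigenvalue $t^2/(4\sin^2(t/2))$ along each ray. This is not rational, contradicting (4).

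**Aldous.** Here $g=\frac12D^2u$. We show that $g$ would have to be flat, and then that it is not flat.

*The metric would be flat.* By (★), $\operatorname{Ric}(\dot\gamma,\dot\gamma)$ is rational, of degree at most some $N$, along geodesics starting in $U$. This says that the Wronskian of the functions $t^i$ and $t^i\operatorname{Ric}(\dot\gamma,\dot\gamma)$, $0\le i\le N$, vanishes. By analyticity of the geodesic flow, the same holds along every geodesic.

The function
$$u_l=\sum_i\log\frac{(\pi/l)^2}{\sin^2(\pi x_i/l)}$$
solves (11) on the cube $(0,l)^n$. At an interior maximum of the difference $v-w$ of two convex solutions, we have $D^2v\le D^2w$ and hence $v\le w$. Applying this with slightly enlarged or shrunken cubes gives $u_1\le u\le u_{1/n}$ on $(0,1/n)^n$. So near the vertex $0$,
$$u-u_\infty=O(|x|^2),\qquad u_\infty=-2\sum_i\log x_i .$$

For $x$ near $0$, put
$$\tilde u(y)=u(x_1y_1,\dots,x_ny_n)+2\sum_i\log x_i,\qquad y\in[\tfrac12,2]^n .$$
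This function solves the same equation and is within $O(|x|^2)$ of the strictly convex function $u_\infty$. The interior estimates of Pogorelov and Evans–Krylov [GT, Ch. 17] give uniform bounds on its derivatives near $(1,\dots,1)$. Schauder estimates for the linear equation satisfied by $\tilde u-u_\infty$ then give $\|\tilde u-u_\infty\|_{C^4}=O(|x|^2)$ there.

In the coordinates $s_i=-\log x_i$, this means
$$g=\sum_i ds_i^2+O\big(e^{-2\min_i s_i}\big)\quad\text{in }C^2 .$$
Consider a geodesic starting with $\min_i s_i$ large and all $\dot s_i\in(1,2)$. The Christoffel symbols are exponentially small, so it keeps $\dot s_i\in(\frac12,3)$ forever. Along it, $\operatorname{Ric}(\dot\gamma,\dot\gamma)$ is rational and decays exponentially, so it vanishes.

These initial vectors form an open set, so $\operatorname{Ric}\equiv0$ by analyticity. On $U$ the sectional curvatures are nonnegative, so they vanish. By analyticity, $g$ is flat everywhere.

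*The metric is not flat.* Work with the metric $h=D^2u$ and the cubic form $C=D^3u$. Define $C_X$ by $h(C_XY,Y')=C(X,Y,Y')$. The standard identities for Hessian metrics are:

- the Levi-Civita connection is $\nabla_X=D_X+\frac12C_X$;
- the curvature is $-\frac14[C_X,C_Y]$;
- the tensor $T=\nabla C$ is totally symmetric.

Differentiating (11) gives $\operatorname{tr}C_X=du(X)$. Differentiating again, in an orthonormal frame $e_i$,
$$\sum_kT(X,Y,e_k,e_k)=\nabla du(X,Y)=h(X,Y)-\tfrac12C(\nabla u,X,Y). \tag{12}$$

Suppose $h$ is flat. Then the symmetric operators $C_X$ commute, so $C=\sum_i\gamma_i(e^i)^3$ in some orthonormal coframe. Near the vertex, $X\mapsto C_X$ is injective, because this holds for $u_\infty$ and we have the $C^4$ estimate above. So all $\gamma_i\ne0$ there. Some $C_X$ then has simple spectrum, so the frame can be chosen smooth locally.

Put $\omega_{ij}(X)=h(\nabla_Xe_i,e_j)$. For distinct indices,
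$$T(X,e_i,e_i,e_j)=\gamma_i\,\omega_{ij}(X),\qquad T(X,e_i,e_j,e_k)=0 .$$
The symmetry of $T$ gives $\omega_{ij}(e_k)=0$ for $k\ne i,j$, and also
$$\gamma_j\,\omega_{ij}(e_i)+\gamma_i\,\omega_{ij}(e_j)=0 .$$
Equation (12) with $X=e_i$ and $Y=e_j$ gives
$$\gamma_i\,\omega_{ij}(e_i)-\gamma_j\,\omega_{ij}(e_j)=0 .$$
Since $\gamma_i^2+\gamma_j^2>0$, all the $\omega_{ij}$ vanish. Hence $D_Xe_i=-\frac12C_Xe_i$ is a multiple of $e_i$, and each $e_i$ has constant direction.

So $D^2u$ is diagonal in fixed linear coordinates $y$ on an open set, and by analyticity on the whole simplex. Thus $u=\sum_iv_i(y_i)$. This sum is finite and continuous on the smallest open coordinate box containing the simplex. Since $u$ blows up at the boundary, the simplex must equal that box. This is impossible for $n\ge2$. ∎

## 7. Proof of Theorem E

We use the Nash–Kuiper theorem [N, K] in the following form. If a Riemannian $n$-manifold has a smooth strictly short embedding in $\mathbb R^{n+1}$ that is disjoint from its limit set, then it has a $C^1$ isometric embedding in $\mathbb R^{n+1}$.

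The manifold $(\mathbb R^n,g)$ has such a short embedding: map it radially onto a small punctured sphere, approaching the puncture sufficiently fast. Approximate the resulting isometric embedding, in the fine $C^1$ topology, by a smooth embedding $s$. We may assume that the inverse of the metric induced by $s$ lies between $(1-\varepsilon/2)A$ and $(1+\varepsilon/2)A$.

Let $G$ be the normal projection from a tubular neighbourhood of $s(\mathbb R^n)$, followed by $s^{-1}$. Along the image of $s$, the matrix $DG\,DG^\top$ is that inverse metric. So on a smaller neighbourhood $U$,
$$(1-\varepsilon)A\circ G\le DG\,DG^\top\le(1+\varepsilon)A\circ G .$$
Apply Lemma 2 with $q=I$ and $\delta=DG$. This gives an experiment with $Z=G(X)$ and the stated bounds. Property (R2) follows as in Corollary 3.

Finally, fix a ball centred at $z_0$. Write the covariance of $\Pi$ in probability coordinates, and extend it from that ball to a bounded, uniformly elliptic, smooth coefficient on $\mathbb R^n$. After its exit from the ball, continue each posterior as the driftless diffusion with this coefficient.

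The resulting martingales are tight. Every limit as $\varepsilon\to0$ solves the same well-posed martingale problem, so they converge in law. Stopping at the exit from the ball is almost surely continuous under the limit law. Hence the stopped posteriors converge in law to the stopped process $\Pi$. ∎
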